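# Finite countermodels for first-order linear logic

Claude

*Autonomous unpublished manuscript*

Lafont proved that every unprovable sequent of propositional MALL (multiplicative-additive linear logic) fails in a finite phase space. We settle the corresponding question for MALL1 (first-order MALL) with arbitrary function symbols: every unprovable sequent fails in a model whose domain and monoid are both finite. The same holds with weakening, and for the first-order full Lambek calculus with or without exchange and weakening.

We also determine how large the domain must be. In the worst case it is (1) exponential with one unary function symbol, (2) doubly exponential with several, and (3) triply exponential with a binary function symbol.

The proof deletes the existential witnesses from every attempted proof, which leaves finitely many failed unification problems. Each is refuted in an affine algebra over the two-element field, of dimension at most the size of the problem.

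**Contents.** 1 Introduction. 2 MALL1 and its models. 3 Failed unification has a small affine certificate. 4 Skeletons. 5 Finite Model Theorem. 6 Domain Size Theorem. 7 The full Lambek calculus. A Classical sentences with two atoms.

## 1 Introduction

The formula $\exists x(Px\to Pfx)$ is classically valid, because one of its instances $x=c$ and $x=fc$ must be true. This argument uses the formula twice. Linear logic has no contraction, and the counterpart
$$\exists x\,(\bar Px\;⅋\;Pfx)$$
is unprovable: a single witness $t$ would have to satisfy $t=ft$.

The failure is visible in a small phase model (defined in Section 2.2). Take the commutative monoid $M=\{1,a,b,s,0\}$ in which $a^2=b^2=s$ and every other product of two elements different from $1$ is $0$, with pole $\{0\}$. Take a two-element domain $\{d,d'\}$, let $f$ swap its elements, and put
$$[\![Pd]\!]=\{a,s,0\},\qquad [\![Pd']\!]=\{b,s,0\}.$$
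Both instances of $\bar Px\,⅋\,Pfx$ denote the fact $M\setminus\{1\}$. So does the quantified formula, which therefore fails.

For propositional MALL a finite countermodel always exists [Laf97], and likewise for its intuitionistic and non-commutative relatives [OT99]. In classical and intuitionistic logic, quantifiers destroy the finite model property, since they bring undecidability. Without contraction that obstacle is absent, as the predicate logics are decidable [KW84, Kom86, KO91, LSh94]. To our knowledge, their finite model property has been neither proved nor refuted.

The difficulty lies with function symbols. A decision procedure treats them as injective operations with disjoint images and no cycles, which no finite domain can provide. A finite domain thus satisfies unwanted equations, and an existential quantifier may exploit them.

### 1.1 Finite Model Theorem

We prove that every unprovable MALL1 sequent has a finite countermodel (Theorem 2). Validity in finite models therefore coincides with provability and is decidable, in contrast with Trakhtenbrot's theorem for classical logic. Theorem 2 also covers affine MALL1, and Theorem 4 covers the full Lambek calculus.

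### 1.2 How large is a countermodel?

For sequents of size $n$, the worst-case size of the smallest domain depends on the function symbols as follows (Theorem 3).

| Function symbols, apart from constants | Domain size |
|---|---|
| none | at most $2n$ |
| one unary symbol | $2^{\Theta(n)}$ |
| two or more symbols, all unary | $2^{2^{\Theta(n)}}$ |
| some symbol of arity at least 2 | $2^{2^{2^{\Theta(n)}}}$ |

The three lower bounds also apply to the number of truth values, even when the domain is allowed to be infinite. For the multiplicative fragment MLL1, the last row drops to two exponentials.

### 1.3 The proof in outline

Let $\Gamma$ be unprovable.

1. *Skeletons.* A skeleton is an attempted cut-free proof of $\Gamma$ with unknowns in place of witnesses. There are finitely many, and each poses a unification problem with no unifier (Section 4).
2. *The domain.* One finite algebra $D$ refutes all these problems at once (Section 3). Hence $\Gamma$ stays underivable when quantifiers range over $D$ and axioms compare values in $D$ (Section 5.1).
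3. *The monoid.* Over $D$ only finitely many formulas matter, and short sequents of them form a finite phase space (Section 5.2).

### 1.4 Related work

Phase semantics is due to Girard [Gir87]. Propositional finite model theorems for contraction-free logics were proved by Meyer and Ono [MO94], Buszkowski [Bus96], Lafont [Laf97], and Okada and Terui [OT99]. Sections 5.2 and 7 follow the finite constructions of [Laf97, OT99], with Okada's form of the truth lemma [Oka99].

Deciding first-order linear logic by unification, with Skolem terms introduced during proof search, is the method of Lincoln and Shankar [LSh94]. Our skeletons combine their Skolem terms with the witness-free skeletons of Hughes [Hug18], in which an axiom need only have dual predicate symbols.

Braitt, Hobby and Silberger [BHS14] used affine operations over the two-element field to keep terms apart. Hobby [Hob16] proved that any two non-unifiable terms are kept apart by some finite algebra, and Bova and Mogavero [BM17] developed such algebras under the name of finite quasi-Herbrand models. The existence of a finite algebra in Theorem 1 is thus known, and would suffice for Theorem 2 without its size bounds. We give a short proof with a linear bound on the dimension.

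Our lower bounds use the additive connective $\&$ to call one subformula twice. Lincoln and Scedrov [LSc94] used doubling of this kind to prove MALL1 NEXPTIME-hard.

## 2 MALL1 and its models

### 2.1 Formulas and rules

Terms are built from variables and function symbols, with constants as the symbols of arity 0. There is no equality symbol. A ***literal*** is $P\vec t$ or $\bar P\vec t$. ***Formulas*** are built from literals and the units $1,\bot,\top,0$ by $\otimes,⅋,\&,\oplus,\forall,\exists$, and $\bar A$ is the De Morgan dual of $A$. A ***sequent*** is a finite multiset of formulas. The rules are as follows, with $y$ not free in $\Delta$ in the $\forall$ rule.

$$\frac{}{P\vec t,\ \bar P\vec t}\qquad \frac{}{1}\qquad \frac{}{\Delta,\top}\qquad \frac{\Delta}{\Delta,\bot}\qquad \frac{\Delta,A,B}{\Delta,A\,⅋\,B}\qquad \frac{\Delta,A\quad \Delta',B}{\Delta,\Delta',A\otimes B}$$

$$\frac{\Delta,A\quad\Delta,B}{\Delta,A\,\&\,B}\qquad \frac{\Delta,A_i}{\Delta,A_1\oplus A_2}\qquad \frac{\Delta,A[t/x]}{\Delta,\exists xA}\qquad \frac{\Delta,A}{\Delta,\forall yA}\qquad \frac{\Delta,A\quad\Delta',\bar A}{\Delta,\Delta'}\ \text{cut}$$

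***Affine*** MALL1 adds weakening: from $\Delta$ infer $\Delta,A$. We treat the two systems together. MLL1 is the fragment without $\&,\oplus,\top,0$.

The ***size*** of a sequent is its number of symbol occurrences, each variable counting as one symbol. Its ***weight*** is its number of occurrences of literals, units, connectives and quantifiers. For example, the opening formula has weight 4. Weight is at most size, and is unchanged by substitution. The absence of contraction gives the following property.

> **(Shrinking)** In every rule except cut, each hypothesis has smaller weight than the conclusion.

### 2.2 Phase models

A ***phase space*** is a commutative monoid $M$, with unit $e$, together with a subset $Z$ called the ***pole***. It is ***affine*** if $MZ\subseteq Z$. For $X\subseteq M$ let $X^\perp=\{m: mX\subseteq Z\}$. A ***fact*** is a set of the form $X^\perp$.

An ***algebra*** is a non-empty set with an interpretation of the function symbols. A ***model*** consists of an algebra $D$ (the ***domain***), a phase space, and a fact $[\![P\vec d\,]\!]$ for each $P$ and each tuple $\vec d$ in $D$ of the right length. It is ***finite*** if $D$ and $M$ are finite. Models of the affine system are required to be affine.

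A ***$D$-formula*** is a closed formula that may contain elements of $D$ as constants. If $\vec t$ has value $\vec d$, put $[\![P\vec t\,]\!]=[\![P\vec d\,]\!]$ and $[\![\bar P\vec t\,]\!]=[\![P\vec d\,]\!]^\perp$. The remaining clauses are:

$$\begin{aligned}
[\![A\otimes B]\!]&=([\![A]\!][\![B]\!])^{\perp\perp} & [\![A\,⅋\,B]\!]&=([\![A]\!]^\perp[\![B]\!]^\perp)^\perp\\
[\![A\oplus B]\!]&=([\![A]\!]\cup[\![B]\!])^{\perp\perp} & [\![A\,\&\,B]\!]&=[\![A]\!]\cap[\![B]\!]\\
[\![\exists xA]\!]&=\Big(\bigcup_{d\in D}[\![A[d/x]]\!]\Big)^{\perp\perp} & [\![\forall xA]\!]&=\bigcap_{d\in D}[\![A[d/x]]\!]\\
[\![1]\!]&=\{e\}^{\perp\perp},\quad [\![0]\!]=\emptyset^{\perp\perp} & [\![\bot]\!]&=Z,\quad[\![\top]\!]=M.
\end{aligned}$$

A sequent $A_1,\dots,A_k$ ***holds*** if $[\![A_1]\!]^\perp\cdots[\![A_k]\!]^\perp\subseteq Z$. For one formula $A$ this says $e\in[\![A]\!]$. A ***countermodel*** is a model in which the sequent does not hold. We use the standard soundness theorem: a provable sequent holds in every model [Gir87, Laf97, Oka99].

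Free variables of the sequent to be refuted are treated as constants. We may also assume that this sequent is non-empty (replace the empty sequent by $\bot$) and that its quantifiers bind distinct variables.

## 3 Failed unification has a small affine certificate

A ***system*** $E$ is a finite list of equations $s_1\doteq t_1,\dots,s_q\doteq t_q$ between terms. Its size $|E|$ is the number of symbol occurrences in these terms. It is ***unifiable*** if it has a solution in the algebra of terms. Write $u^A(\rho)$ for the value of a term $u$ in an algebra $A$ under an assignment $\rho$.

An ***affine algebra*** is a vector space over $\mathbb F_2$ in which every function symbol denotes an affine map. For example, put $f(x,y)=x+1$ on $\mathbb F_2$. The two sides of
$$f(f(x,y),z)\doteq f(x,f(y,z))$$
then denote $x$ and $x+1$, so they never agree.

**Theorem 1 (Affine certificate).** *If $E$ is not unifiable, there are an affine algebra $A$ of dimension at most $|E|$ and linear maps $\varphi_1,\dots,\varphi_q:A\to\mathbb F_2$ such that, for every assignment $\rho$ in $A$,*
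$$\sum_{i=1}^q\varphi_i\big(s_i^A(\rho)+t_i^A(\rho)\big)=1.$$
*In particular, $E$ has no solution in $A$.*

*Proof.* Fix any signature containing the symbols of $E$. We first construct an affine algebra with no bound on its dimension, then project it.

*An affine algebra with no solution.* A *path* is a finite word of pairs $(f,j)$, where $1\le j\le\operatorname{arity}(f)$. Let $V$ be the vector space over $\mathbb F_2$ with one basis vector $[p,f]$ for each path $p$ and function symbol $f$. Let $\alpha_p$ be the linear map $[p',f]\mapsto[pp',f]$, and define
$$f^V(v_1,\dots,v_k)=[\varepsilon,f]+\sum_{j=1}^k\alpha_{(f,j)}v_j .$$
A vector of this form determines $f$ and the $v_j$, and each $v_j$ has fewer non-zero coordinates than it has.

We can therefore define a term $h(v)$ by recursion. If $v=f^V(v_1,\dots,v_k)$, let $h(v)=f(h(v_1),\dots,h(v_k))$. Otherwise let $h(v)$ be a fixed variable. By construction $h$ is a homomorphism, so it would carry a solution in $V$ to a unifier. Hence $E$ has no solution in $V$.

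*The certificate.* The map $\rho\mapsto(s_i^V(\rho)+t_i^V(\rho))_{i\le q}$ is affine, and its image misses $0$. The image is thus a coset $c+U$ of a subspace $U\subseteq V^q$, with $c\notin U$. Choose a linear functional that vanishes on $U$ and is $1$ at $c$. Its components $\lambda_i:V\to\mathbb F_2$ satisfy
$$\sum_i\lambda_i\big(s_i^V(\rho)+t_i^V(\rho)\big)=1\quad\text{for all }\rho.\tag{1}$$

*The projection.* With each occurrence of a subterm in $s_i$ or $t_i$, at path $p$, associate the functional $\lambda_i\alpha_p$. There are $|E|$ occurrences, so the common kernel $K$ of these functionals has codimension at most $|E|$. Let $A$ be a complement of $K$, and let $r:V\to A$ be the projection along $K$. Each associated functional takes the same value on $v$ and $rv$. Make $A$ an affine algebra by
$$f^A(a_1,\dots,a_k)=r\,f^V(a_1,\dots,a_k).$$

Fix an assignment in $A$. We claim that, if $u$ occurs in $s_i$ or $t_i$ at path $p$, then
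$$\lambda_i\alpha_p\,u^A=\lambda_i\alpha_p\,u^V.$$
This is trivial for a variable. For $u=f(u_1,\dots,u_k)$,
$$\lambda_i\alpha_p\,u^A=\lambda_i\alpha_p\,f^V(u_1^A,\dots,u_k^A)=\lambda_i[p,f]+\sum_j\lambda_i\alpha_{p(f,j)}\,u_j^A .$$
By induction we may replace each $u_j^A$ by $u_j^V$, which gives $\lambda_i\alpha_p\,u^V$.

Take $p=\varepsilon$ in the claim and apply (1), with $\varphi_i$ the restriction of $\lambda_i$ to $A$. ∎

## 4 Skeletons

Fix a sequent $\Gamma$ of size $n$. For each universally bound variable $y$ of $\Gamma$ and each $k\le n$, add a new $k$-ary ***Skolem symbol*** $g_{y,k}$.

A ***skeleton*** of $\Gamma$ is a finite derivation of $\Gamma$ by the rules other than cut, with three changes.

1. The hypothesis of an $\exists$ rule is $\Delta,A[X/x]$, where $X$ is a new variable, called an ***unknown***. Different rule occurrences introduce different unknowns.
2. The hypothesis of a $\forall$ rule is $\Delta,A[g_{y,k}(X_1,\dots,X_k)/y]$, where $X_1,\dots,X_k$ are the unknowns introduced between the root and this rule, in order.
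3. Any pair $P\vec s,\ \bar P\vec t$ is allowed as an axiom.

We identify skeletons that differ only in the names of unknowns. The system $E(S)$ of a skeleton $S$ consists of the equations $s_i\doteq t_i$ from all its axioms $P\vec s,\bar P\vec t$. For example, the opening formula has one skeleton, with system $X\doteq fX$.

Every sequent in a skeleton consists of instances of disjoint subformula occurrences of $\Gamma$. In particular, each quantifier of $\Gamma$ is treated at most once on a branch.

**Lemma 1.** *The sum of $|E(S)|$ over all skeletons $S$ of $\Gamma$ is at most $2^{2^{O(n)}}$. If $\Gamma$ contains no $\&$, it is at most $2^{O(n^2)}$.*

*Proof.* By Shrinking, a branch has at most $n$ sequents, so a skeleton has at most $2^n$ sequents.

Each of them is the conclusion of at most $3n2^n$ rule applications. Apart from the axiom, an application is determined by a formula together with a decision to weaken it, a choice of summand, or a splitting of the context. So there are at most $(3n2^n)^{2^n}$ skeletons.

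Each sequent has size at most $n(n+1)$, since variables are replaced by terms of size at most $n+1$. This gives the first bound.

Without $\&$, the weights of the hypotheses of a rule sum to less than the weight of its conclusion. A skeleton then has at most $n$ sequents, and the same count gives the second bound. ∎

**Lemma 2.** *If $E(S)$ is unifiable for some skeleton $S$ of $\Gamma$, then $\Gamma$ has a cut-free proof.*

*Proof.* Apply a unifier $\sigma$ throughout $S$. We may assume that its values contain no variable bound in $\Gamma$. Then replace every outermost term headed by a Skolem symbol by a new variable, using equal variables exactly for equal terms.

No bound variable occurs under a Skolem symbol, so this replacement commutes with instantiating a quantifier. The axioms now have equal arguments. Only the side condition of the $\forall$ rule remains to be checked.

Consider a $\forall$ rule whose variable replaces $w=g_{y,k}(X_1\sigma,\dots,X_k\sigma)$. Before the replacement, its conclusion is obtained from subformulas of $\Gamma$ by substituting terms of the forms
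$$X_i\sigma\quad(i\le k)\qquad\text{and}\qquad g_{y',j}(X_1\sigma,\dots,X_j\sigma)\quad(y'\ne y,\ j\le k).$$
The term $w$ is larger than every $X_i\sigma$, and its head differs from every $g_{y',j}$. So $w$ does not occur in the conclusion. ∎

## 5 Finite Model Theorem

**Theorem 2 (Finite model property).** *Every unprovable sequent of MALL1, or of affine MALL1, has a finite countermodel. For a sequent of size $n$, the domain and the monoid can be taken to have at most $2^{2^{2^{O(n)}}}$ elements, and at most $2^{2^{O(n^2)}}$ if the sequent contains no $\&$.*

The proof, in Section 5.3, passes through a calculus whose quantifiers range over a given algebra.

### 5.1 Derivations over an algebra

Let $D$ be a finite algebra. A ***$D$-derivation*** derives a sequent of $D$-formulas by the rules other than cut, with three changes.

1. The witness of an $\exists$ rule is an element of $D$.
2. The $\forall$ rule has one hypothesis $\Delta,A[d/y]$ for each $d\in D$.
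3. The pair $P\vec s,\ \bar P\vec t$ is an axiom whenever $\vec s$ and $\vec t$ have the same value in $D$.

For example, the opening formula is $D$-derivable exactly when $f$ has a fixed point in $D$. Shrinking holds for these rules too.

Different hypotheses of a $\forall$ rule may have derivations of different shapes. The Skolem symbols tell us which one to follow.

**Lemma 3.** *Suppose that $D$ also interprets the Skolem symbols. If $\Gamma$ is $D$-derivable, then $E(S)$ has a solution in $D$ for some skeleton $S$ of $\Gamma$.*

*Proof.* Traverse the $D$-derivation from the root, building $S$ and an assignment $\rho$ to its unknowns. We maintain that the current sequent of the derivation results from the current sequent of $S$ by replacing the substituted unknowns and Skolem terms by their values under $\rho$.

At an $\exists$ rule with witness $d$, introduce an unknown $X$ and put $\rho(X)=d$. At a $\forall$ rule, follow only the hypothesis for $d=g_{y,k}^D(\rho X_1,\dots,\rho X_k)$. Copy every other rule.

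At an axiom the two argument lists have equal values. So $\rho$ solves $E(S)$. ∎

### 5.2 A finite phase space

**Lemma 4.** *Let $D$ be a finite algebra and $\Gamma$ a sequent of size $n$ that is not $D$-derivable. Then $\Gamma$ has a countermodel with domain $D$ whose monoid has at most $(3n|D|^n+1)^n+1$ elements.*

*Proof.* Let $\mathcal F$ consist of the closed instances of subformulas of $\Gamma$ by elements of $D$, together with the literals $P\vec d$ and $\bar P\vec d$ for the predicate symbols of $\Gamma$. Thus $|\mathcal F|\le3n|D|^n$.

Let $M$ be the monoid of finite multisets over $\mathcal F$, with all multisets of weight greater than $n$ collapsed to one element. Its size is as stated. We write multisets for their images in $M$.

Call a sequent *good* if it is $D$-derivable or has weight greater than $n$. Good sequents are closed under the rules of $D$-derivations. Indeed, if a conclusion has weight at most $n$, then so do its hypotheses, by Shrinking, and good hypotheses are then derivable.

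Let the pole $Z$ be the set of good elements of $M$. In the affine case, weakening gives $MZ\subseteq Z$. Put $[\![P\vec d\,]\!]=\{P\vec d\,\}^\perp$. We prove, by induction on $A\in\mathcal F$,
$$[\![A]\!]\subseteq\{A\}^\perp,\qquad\text{equivalently}\qquad A\in[\![A]\!]^\perp.\tag{2}$$
Note that $\{A\}^\perp$ is a fact, so it contains $X^{\perp\perp}$ whenever it contains $X$.

- *Literals.* Let $\vec t$ have value $\vec d$. Replacing a member $P\vec d$ of a sequent by $P\vec t$ changes neither its weight nor its derivability. Thus $[\![P\vec t\,]\!]=\{P\vec t\,\}^\perp$. The axiom gives $\bar P\vec t\in\{P\vec d\,\}^\perp=[\![\bar P\vec t\,]\!]^\perp$.
- *$A=B\otimes C$.* By induction and the $\otimes$ rule, $[\![B]\!][\![C]\!]\subseteq\{A\}^\perp$.
- *$A=B\,⅋\,C$.* Let $\Delta\in[\![A]\!]$. Since $B\in[\![B]\!]^\perp$ and $C\in[\![C]\!]^\perp$, the sequent $\Delta,B,C$ is good. Hence so is $\Delta,A$.
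- *$\&$ and $\forall$.* If $\Delta\in[\![A]\!]$, then by induction every hypothesis of the rule concluding $\Delta,A$ is good.
- *$\oplus$ and $\exists$.* For each summand or instance $B$ of $A$, induction and the rule give $[\![B]\!]\subseteq\{B\}^\perp\subseteq\{A\}^\perp$.
- *Units.* The rules give $e\in\{1\}^\perp$, $Z\subseteq\{\bot\}^\perp$ and $\{\top\}^\perp=M$. Finally, $[\![0]\!]$ is the least fact.

If $\Gamma=A_1,\dots,A_k$ held in this model, (2) would give $\Gamma\in Z$. As $\Gamma$ has weight at most $n$, it would be $D$-derivable. ∎

### 5.3 Proof of the Finite Model Theorem

*Proof of Theorem 2.* Suppose $\Gamma$ has no cut-free proof. By Lemma 2, none of the systems $E(S)$ is unifiable. For each skeleton $S$, Theorem 1 gives an algebra $A_S$ with at most $2^{|E(S)|}$ elements in which $E(S)$ has no solution. We take each $A_S$ over the whole signature, including all Skolem symbols.

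Let $D=\prod_S A_S$, with one element if there is no skeleton. A solution of $E(S)$ in $D$ would project to a solution in $A_S$. So no $E(S)$ has a solution in $D$, and by Lemma 3, $\Gamma$ is not $D$-derivable.

Lemma 4 gives a finite countermodel. The size bounds follow from Lemmas 1 and 4. ∎

We assumed only that $\Gamma$ has no cut-free proof. With soundness, the argument therefore also yields the familiar admissibility of cut, which we use in Section 6.2.

## 6 Domain Size Theorem

Let $\Sigma$ be a finite set of function symbols, including a constant $c$. Let $\delta_\Sigma(n)$ be the least number $m$ such that every unprovable sequent of size at most $n$, with function symbols from $\Sigma$, has a countermodel with at most $m$ domain elements.

**Theorem 3 (Domain size).** *For MALL1 and for affine MALL1:*

1. *If $\Sigma$ contains only constants, then $\delta_\Sigma(n)\le2n$.*
2. *If $\Sigma$ has just one non-constant symbol, and it is unary, then $\delta_\Sigma(n)=2^{\Theta(n)}$.*
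3. *If $\Sigma$ has at least two non-constant symbols, all unary, then $\delta_\Sigma(n)=2^{2^{\Theta(n)}}$.*
4. *If $\Sigma$ has a symbol of arity at least 2, then $\delta_\Sigma(n)=2^{2^{2^{\Theta(n)}}}$.*

*In case 4, restricting to MLL1 sequents gives a value between $2^{2^{\Omega(n)}}$ and $2^{2^{O(n^2)}}$. Each lower bound also holds for the number of facts in a countermodel with arbitrary domain.*

Section 6.1 proves the upper bounds in cases 1–3. Section 6.2 constructs the sequents for the lower bounds, and Section 6.3 completes the proof.

### 6.1 Unary function symbols need smaller domains

Let $\Gamma$ have size $n$ and contain only constants and $k$ unary function symbols, which we call *letters*. Add $n$ new constants, called *colours*. A *base* is a colour or a constant of $\Gamma$. Let $T$ be the algebra of terms $wb$, where $w$ is a word of letters and $b$ is a base. The length $|wb|$ is the length of $w$.

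Put $N=n2^n$. Write $wb\approx w'b'$ if all of the following hold:

- $b=b'$;
- $|w|\equiv|w'|\pmod{N+1}$;
- $w$ and $w'$ become the same word when truncated to their first $4N$ letters.

This is a congruence, and a term of length less than $4N$ is equivalent only to itself. The quotient $D=T/{\approx}$ has at most $2n$ elements if $k=0$. In general it has at most $2n(N+1)\sum_{i\le4N}k^i$ elements.

**Lemma 5.** *If $\Gamma$ is $D$-derivable, then $\Gamma$ is provable.*

*Proof.* Traverse the derivation from the root, as in Lemma 3. At an $\exists$ rule, introduce an unknown $X$ and choose a representative $t_X\in T$ of the witness.

At a $\forall$ rule, fewer than $n$ elements have been chosen earlier on the branch. Pick a colour $b$ that is the base of none of them. Follow only the hypothesis for $b$, and use $b$ in place of the bound variable.

The resulting tree has at most $2^n$ axioms. They give equations $uX\doteq vY$, where $u,v$ are words and $X,Y$ are unknowns or bases. The total length of all the words is at most $N$. Putting $t_b=b$ for bases, we have $ut_X\approx vt_Y$ for each equation.

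It suffices to solve the equations exactly in $T$, giving each unknown $X$ a value with the same base as $t_X$. For then the colour chosen at a $\forall$ rule does not occur in its conclusion, and reading colours as variables yields a proof.

Form the graph whose vertices are the unknowns and bases and whose edges are the equations. We solve each connected component separately.

*Case 1: some vertex $X_0$ has $|t_{X_0}|<2N$.* This includes every component containing a base. If $|t_X|<3N$ and $uX\doteq vY$ is an edge, then $|ut_X|<4N$. So $ut_X=vt_Y$, and $|t_Y|\le|t_X|+|u|$. The words along a simple path have total length at most $N$. By induction along such paths from $X_0$, every vertex of the component has $|t_X|<3N$. Hence the terms $t_X$ solve all its equations exactly.

*Case 2: every vertex has $|t_X|\ge2N$.* Each edge gives $|u|+|t_X|\equiv|v|+|t_Y|\pmod{N+1}$. Around a simple cycle, the signed sum of the numbers $|u|-|v|$ is therefore divisible by $N+1$. Its absolute value is at most $N$, so it is zero. Hence there are integers $h(X)$ with
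$$|u|+h(X)=|v|+h(Y)$$
on every edge. Normalize their minimum to $0$, so that $0\le h(X)\le N$.

Give $X$ the value consisting of the first $h(X)$ letters of $t_X$, followed by its base. The two sides of an equation now consist of the first $|u|+h(X)\le2N$ letters of $ut_X$ and of $vt_Y$, followed by the common base. They are equal because $ut_X\approx vt_Y$. ∎

### 6.2 Sequents that force many distinct facts

The idea is to state concisely that two members of a large family of terms collide. We generate pairs of terms from a ***start pair*** by ***moves***. A move $(s,t)$ takes a pair $(a,b)$ to any instance of $(s,t)$ with $x=a$ and $y=b$. The variables $u,v$ may be instantiated arbitrarily, both at the start and at each move.

| Symbols | Start pair | Moves | Family $\mathcal T_m$ |
|---|---|---|---|
| unary $f$ | $(u,fu)$ | $(x,y)$, $(x,fy)$ | $f^ic$ for $0\le i\le m$ |
| unary $f,g$ | $(fu,gv)$ | $(x,y)$, $(fx,fy)$, $(gx,gy)$ | $wc$ for $w\in\{f,g\}^m$ |
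| binary $f$ | $(c,f(c,c))$ | $(f(x,u),f(y,v))$, $(f(u,x),f(v,y))$ | complete $f$-trees of height $m$, with $c$ or $f(c,c)$ substituted at each leaf |

The families have $m+1$, $2^m$ and $2^{2^m}$ members, respectively. A symbol of higher arity serves for the last row, with $c$ in its extra arguments. Each row has two properties.

**(a)** *Some irreflexive relation $I$ on terms contains every instance of the start pair and is closed under moves.* In the first row take "is a proper subterm of". In the other two take $\ne$.

**(b)** *Any two distinct members of $\mathcal T_m$, in a suitable order, are reached from an instance of the start pair in exactly $m$ moves.* In the first row, start at the shorter term. In the second, start at the outermost letter where the words differ. In both, pad with the idle move $(x,y)$. In the third, start at a leaf where the trees differ and climb to the root.

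Fix a row, with start pair $(s_0,t_0)$ and moves $(s_i,t_i)$. Let $P,H,Q$ be predicate symbols of arities 1, 2 and 4. Bold letters stand for pairs. Renaming bound variables as necessary, define

$$\begin{aligned}
R_0((x,y),\mathbf q)&=\exists u\,\exists v\ \bigoplus_i\big(H\mathbf q\;⅋\;\bar H(s_i,t_i)\big),\\
R_{j+1}(\mathbf p,\mathbf q)&=\exists\mathbf r\,\Big((Q\mathbf{pr}\;\&\;Q\mathbf{rq})\;⅋\;\exists\mathbf p'\exists\mathbf q'\big(\bar Q\mathbf p'\mathbf q'\otimes R_j(\mathbf p',\mathbf q')\big)\Big),\\
\Gamma_j&=\exists u\,\exists v\,\exists x\,\exists y\,\Big(R_j((s_0,t_0),(x,y))\otimes(Px\;⅋\;\bar Py)\Big).
\end{aligned}$$

Since $R_j$ occurs once in $R_{j+1}$, the size of $\Gamma_j$ is $O(j+1)$.

**Lemma 6.** *If $\mathbf q$ is reached from $\mathbf p$ in exactly $2^j$ moves, then $R_j(\mathbf p,\mathbf q)$ is provable.*

*Proof.* For $j=0$, choose $u$, $v$ and the summand according to the move, and finish with the $⅋$ rule and an axiom.

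For $j+1$, let $\mathbf r$ be the midpoint, and apply the $⅋$ and $\&$ rules. In the branch containing $Q\mathbf{pr}$, choose $\mathbf p'=\mathbf p$ and $\mathbf q'=\mathbf r$. The $\otimes$ rule leaves an axiom and $R_j(\mathbf p,\mathbf r)$, which is provable by induction. The other branch is symmetric. ∎

**Lemma 7.** *The sequent $\Gamma_j$ is unprovable, even with weakening.*

*Proof.* The empty sequent is unprovable, so a cut-free proof of a single compound formula ends with the rule for its main connective. A proof of $\Gamma_j$ would therefore give proofs of $R_j(\mathbf p,(a,b))$ and $Pa\,⅋\,\bar Pb$, for some instance $\mathbf p$ of the start pair and some terms $a,b$. The second proof forces $a=b$.

A provable formula is classically valid when $\otimes,\&$ are read as conjunction and $⅋,\oplus$ as disjunction. Consider the classical structure on all terms in which $H$ denotes the relation $I$ of (a), and $Q\mathbf{pq}$ means "$\mathbf p\in I$ implies $\mathbf q\in I$". We claim that in this structure $R_j(\mathbf p,\mathbf q)$ implies $Q\mathbf{pq}$, for all $\mathbf p,\mathbf q$.

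For $j=0$, suppose $\mathbf p\in I$. By (a), every $\bar H(s_i,t_i)$ is false. So $H\mathbf q$ is true.

For $j+1$, the second disjunct is false by induction. So $Q\mathbf{pr}$ and $Q\mathbf{rq}$ are true, and $Q$ is transitive.

The claim gives $(a,a)\in I$, contradicting (a). ∎

**Lemma 8.** *In any countermodel of $\Gamma_j$, the facts $[\![Pt]\!]$ for $t\in\mathcal T_{2^j}$ are pairwise distinct. Hence so are the values of these terms.*

*Proof.* Suppose $[\![Pa]\!]=[\![Pb]\!]$ for distinct $a,b\in\mathcal T_{2^j}$. Then $Pa\,⅋\,\bar Pb$ holds.

By (b), we may assume that $(a,b)$ is reached in $2^j$ moves from a closed instance $\mathbf p$ of the start pair. By Lemma 6 and soundness, $R_j(\mathbf p,(a,b))$ holds.

Thus $e$ belongs to the denotations of both formulas. It then belongs to the denotation of their tensor, and so to $[\![\Gamma_j]\!]$. The model is not a countermodel. ∎

### 6.3 Proof of the Domain Size Theorem

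*Proof of Theorem 3.* The upper bounds in cases 1–3 follow from Lemmas 5 and 4, with the size of $D$ computed in Section 6.1. The upper bounds in case 4 are in Theorem 2.

By Lemmas 7 and 8, the unprovable sequent $\Gamma_j$ of size $O(j+1)$ requires at least $|\mathcal T_{2^j}|$ domain elements and as many facts. The three rows of the table give the lower bounds in cases 2–4.

For MLL1, use the third row and express a single move without additives:
$$\begin{aligned}
S((x,y),\mathbf q)=\exists x_1y_1x_2y_2uv\,\Big(&\big(H\mathbf q\;⅋\;\bar H(f(x_1,x_2),f(y_1,y_2))\big)\\
&\otimes\big(Hx_1y_1\;⅋\;Hx_2y_2\;⅋\;(\bar Hxy\otimes\bar Huv)\big)\Big).
\end{aligned}$$
This is provable for either move: take $(x_1,y_1)$ and $(x_2,y_2)$ to be $(x,y)$ and $(u,v)$ in the appropriate order.

Now suppose it is true in the classical structure of Lemma 7, and $x\ne y$. Its second factor gives $x_1\ne y_1$ or $x_2\ne y_2$. Its first factor then gives $\mathbf q\in I$.

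Replace $R_j(\mathbf p,\mathbf q)$ in $\Gamma_j$ by
$$\exists\mathbf r_1\cdots\exists\mathbf r_{m-1}\big(S(\mathbf p,\mathbf r_1)\otimes\cdots\otimes S(\mathbf r_{m-1},\mathbf q)\big).$$
This formula is provable whenever $\mathbf q$ is reached from $\mathbf p$ in $m$ moves, and classically it implies $Q\mathbf{pq}$. These are the only properties of $R_j$ used in Lemmas 7 and 8. We obtain an unprovable MLL1 sequent of size $O(m)$ that requires $2^{2^m}$ domain elements and as many facts. ∎

## 7 The full Lambek calculus

Formulas of the first-order ***full Lambek calculus*** are built from atoms, the unit $1$ and the lattice bounds $\top,\bot$ by $\cdot,\backslash,/,\wedge,\vee,\forall,\exists$. Sequents have the form $w\vdash C$, with $w$ a list of formulas, and the rules are the usual left and right rules [KO91, OT99]. We may add left weakening. We may also add exchange, in which case $w$ is a multiset.

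A model consists of a domain and a complete residuated lattice of truth values. The lattice is integral if there is weakening, and commutative if there is exchange. Quantifiers denote meets and joins, and $A_1\cdots A_k\vdash C$ holds if $[\![A_1]\!]\cdots[\![A_k]\!]\le[\![C]\!]$.

**Theorem 4 (Finite models for the full Lambek calculus).** *In each of these four calculi, every unprovable sequent has a countermodel with a finite domain and a finite residuated lattice. The upper bounds on the domain in cases 1–4 of Theorem 3 apply.*

*Proof.* Let the sequent have size $n$. Define skeletons and $D$-derivations as before, with atomic identity axioms. Right $\exists$ and left $\forall$ introduce unknowns, while right $\forall$ and left $\exists$ introduce Skolem terms.

The rules satisfy Shrinking, have at most two hypotheses, and copy no formula within a hypothesis. A sequent in a skeleton is the conclusion of at most $2^{O(n)}$ rule applications. Terms matter only in axioms and quantifier rules. These are the properties used for the first bound of Lemma 1 and for Lemmas 2, 3 and 5. So there is a finite algebra $D$, of the stated size, over which the sequent is underivable.

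It remains to replace Lemma 4. Define $\mathcal F$ and good sequents as there, with atoms in place of literals. Let $M$ be the monoid of lists over $\mathcal F$ (multisets, with exchange), with those of weight greater than $n$ collapsed. For $u,v\in M$ and $C\in\mathcal F$, define the *basic set*
$$[u,v,C]=\{w\in M: uwv\vdash C\text{ is good}\},$$
and abbreviate $[e,e,C]$ to $[C]$. Call intersections of basic sets *closed*.

Left and right quotients of basic sets by elements of $M$ are basic. The closed sets therefore form a finite residuated lattice, by the standard construction [OT99]. Its product is the closure of $XY$, its unit is the closure of $\{e\}$, and $X\backslash Y=\{w:Xw\subseteq Y\}$, with $Y/X$ symmetric. It is commutative if there is exchange. With weakening it is integral, since every basic set containing $e$ is $M$.

Put $[\![P\vec d\,]\!]=[P\vec d\,]$. We prove $A\in[\![A]\!]\subseteq[A]$ by induction on $A\in\mathcal F$.

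- *Atoms.* If $\vec t$ has value $\vec d$, then $[P\vec t\,]=[P\vec d\,]$. This set contains $P\vec t$ by the axiom.
- *$A$ is $B\cdot C$, $B\vee C$, $\exists xB$, $1$ or $\bot$.* Here $[\![A]\!]$ is the closure of a set $X$, which is a product, a union, $\{e\}$ or $\emptyset$. Induction and the right rules give $X\subseteq[A]$. By induction, $X$ contains the lists that replace $A$ in the hypotheses of its left rule. So every basic set containing $X$ contains $A$.
- *$A$ is $B\wedge C$, $\forall xB$ or $\top$.* Here $[\![A]\!]$ is the intersection of the sets $[\![A']\!]$ over the conjuncts or instances $A'$. The right rule gives $[\![A]\!]\subseteq[A]$. A basic set containing $[\![A']\!]$ contains $A'$, hence contains $A$ by the left rule. So $A\in[\![A']\!]$ for each $A'$.
- *$A=B\backslash C$.* If $w\in[\![A]\!]$, then $Bw\in[\![C]\!]\subseteq[C]$, so $w\in[A]$. Next let $w\in[\![B]\!]$, and let $[u,v,C']$ contain $[\![C]\!]$. Then $w\vdash B$ and $uCv\vdash C'$ are good, hence so is $uwAv\vdash C'$. Thus $wA\in[\![C]\!]$, which shows $A\in[\![A]\!]$. The case $C/B$ is symmetric.

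If the given sequent $w\vdash C$ held, we would have $w\in[\![C]\!]\subseteq[C]$. Having weight at most $n$, it would be $D$-derivable. ∎

## Appendix A Classical sentences with two atoms

Classical satisfiability is decidable for equality-free formulas with at most two distinct atoms (see [LG73]). Theorem 1 gives small finite models for them. Finite models for conjunctions of literals are known [Hob16, BM17]. The case of exclusive or uses the linear maps $\varphi_i$.

**Corollary 1.** *A satisfiable equality-free prenex sentence of size $n$ with at most two distinct atoms has a classical model with at most $2^{O(n^2)}$ elements.*

*Proof.* Skolemize to obtain a universal sentence of size $O(n^2)$ with atoms $\alpha,\beta$, possibly identical. A one-element model exists if their predicate symbols differ, or if the matrix can be satisfied by giving them equal truth values.

Otherwise $\alpha=P\vec s$ and $\beta=P\vec t$, and, up to exchanging them, the matrix is equivalent to $\alpha\wedge\neg\beta$ or to their exclusive or. In the first case, rename the variables of $\beta$ apart from those of $\alpha$, which preserves the meaning. In both cases, satisfiability implies that $\vec s\doteq\vec t$ is not unifiable.

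Apply Theorem 1 and put $\Phi(\vec d)=\sum_i\varphi_i(d_i)$. Then $\Phi(\vec s)+\Phi(\vec t)=1$ under every assignment.

For exclusive or, interpret $P$ as $\{\vec d:\Phi(\vec d)=1\}$. For conjunction, $\vec s$ and $\vec t$ share no variable, so $\Phi(\vec s)$ has a constant value $\epsilon$. Interpret $P$ as $\{\vec d:\Phi(\vec d)=\epsilon\}$. ∎
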